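# Exact bounds on the effect of interactions in the interference of two Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burchianti *et al.* found, in an experiment and in simulations, that the mutual repulsion of two expanding condensates widens their interference fringes and cannot be described by a force acting rigidly on their phases. We prove quantitative versions of both statements within Gross-Pitaevskii theory, at any interaction strength. For Thomas-Fermi clouds of radius $R$, released at distance $d\ge2R$ from isotropic traps in $D=2$ or $3$ dimensions, the visibility-weighted rms fringe wave vector in the far field is at most $\sqrt{1-(\ell/d)^D}$ times its value without mutual interaction, with an explicit length $\ell\approx R$. In two dimensions an exact sum rule improves this factor to $\sqrt{1-4R^2/3d^2}$, and the constant $4/3$ is optimal for clouds in different internal states. A rigid phase violates energy conservation in every geometry. In two dimensions we obtain the exact compression and mean phase curvature that accompany any recoil, together with lower bounds on the recoil and on the departure from rigidity.

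---

The fringes of two overlapping condensates [1] are the readout of many matter-wave interferometers, and their spacing depends on the interatomic interactions. The phase of a single expanding cloud is well described by scaling solutions [2]. The action of one cloud on the other is commonly represented by a force on its center of mass [3–5], which leaves the shape of the phase unchanged.

Burchianti *et al.* [6] showed that this rigid description misses the fringe spacing of a Bragg interferometer. From Gross-Pitaevskii (GP) simulations of two initially separated clouds, they concluded that the phase is deformed locally, where the clouds overlap. Their evidence concerns particular parameters and gives no formula for the size of the effect. Distorted fringes have also been studied numerically and phenomenologically [7,8], and the one-dimensional problem has been treated by inverse scattering and Whitham theory [9,10]. In higher dimensions, the analytical treatments known to us require a large relative velocity [11,12] or packets that have not yet met [13]. These conditions fail when the separation is comparable to the size of the clouds.

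Here we derive results that need neither condition. We bound the fringe wave vector in closed form, and we prove that the phase cannot be rigid and quantify by how much. Our starting points are known: the virial law and its two-dimensional invariant [14,15], and the energy functionals associated with time-dependent rescalings [16]. The new step is to combine them with ground-state inequalities and with a comparison principle for the distance between the clouds.

Section I defines the model, and Sec. II contains the bounds on the fringe wave vector. The phase is analyzed in Sec. III, and Sec. IV discusses the scope of the results. The longer proofs are in the appendices.

## I. Model

As in Sec. II of Ref. [6], two clouds of $N/2$ atoms are released at $t=0$ from identical harmonic traps at distance $d$ along $x$. In oscillator units,

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+gn\psi,\qquad n=|\psi|^2,\qquad \int n=1, \tag{1}
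$$

where $g>0$ includes the atom number. In case A the clouds occupy different internal states with equal couplings, so that $\psi$ has two components $\psi_j=\sqrt{n_j}\,e^{i\Phi_j}$. In case B they occupy the same state and $\psi=\sqrt n\,e^{i\Phi}$.

Unless stated otherwise, the traps are isotropic in $D=2$ or $3$ dimensions. The case $D=2$ describes each transverse slice of two long parallel clouds when the axial motion is neglected. This approximation also gives the scaling law $\lambda=\sqrt{1+t^2}$ used in Ref. [6].

We consider states with finite energy $E=\frac12\int(|\nabla\psi|^2+gn^2)$ and finite $\sigma^2=\int r^2n$. For these, Eq. (1) has a unique global solution that conserves $E$ and obeys the virial law [17]

$$
\frac{d^2\sigma^2}{dt^2}=4E+(D-2)\,g\int n^2 . \tag{2}
$$

For normalized $f$, define the trap energy

$$
\mathcal E_\gamma[f]=\tfrac12\int\left(|\nabla f|^2+r^2|f|^2+\gamma|f|^4\right). \tag{3}
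$$

Let $e_1$ and $e_2$ be the minima of $\mathcal E_{g/2}$ and $\mathcal E_g$. They are the ground-state energies per atom of $N/2$ and $N$ atoms. The minimizer $\varphi$ of $\mathcal E_{g/2}$ is positive and unique up to a phase [18]. Without the gradient term, the minima take the Thomas-Fermi (TF) values

$$
\bar e_1=\frac{D+2}{2(D+4)}R^2,\qquad \bar e_2=2^{2/(D+2)}\bar e_1, \tag{4}
$$

where $R$ is the TF radius of one cloud. We set

$$
\ell^2=8(\bar e_2-\bar e_1),
$$

which gives $\ell\simeq1.05R$ for $D=2$ and $\ell\simeq0.96R$ for $D=3$.

The initial state in case A is $\psi_{1,2}=\varphi(\mathbf r\pm\frac d2\mathbf e_x)/\sqrt2$. In case B it is the normalized sum of these two functions, with any relative phase. We write $U=g\int n_1n_2$ for the mutual energy and $U_0$ for its initial value.

The *TF limit* is $g\to\infty$ at fixed $d/R$. In this limit $e_j/\bar e_j\to1$ and $\varphi^2$ tends to the inverted parabola [18], so that $U_0/R^2\to0$ if $d\ge2R$. In far-field statements, $t\to\infty$ is taken first.

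Without mutual interaction, the TF fringe wave vector is [3,6]

$$
K_0=d\,\frac{\dot\lambda}{\lambda},\qquad \dot\lambda^2=\frac2D\left(1-\lambda^{-D}\right), \tag{5}
$$

where $\ddot\lambda=\lambda^{-D-1}$, $\lambda(0)=1$ and $\dot\lambda(0)=0$.

Interacting fringes are not uniform, so we characterize them by an rms wave vector:

$$
K^2=\int n\,\mathcal V^2\,|\nabla(\Phi_1-\Phi_2)|^2\quad\text{(A)},\qquad
K^2=\int\frac{|\nabla n|^2}{n}\quad\text{(B)}. \tag{6}
$$

Here $\mathcal V=2\sqrt{n_1n_2}/n$ is the local visibility after a $\pi/2$ pulse. For full-contrast sinusoidal fringes under a slowly varying envelope, both expressions reduce to the usual wave vector. A loss of visibility lowers $K$.

Separating modulus and phase gives, for any real $b$,

$$
\|(\nabla-ib\mathbf r)\psi\|^2=\frac{K^2}4+\int n\,|\mathbf v-b\mathbf r|^2+
\begin{cases}\sum_j\|\nabla\sqrt{n_j}\|^2&\text{(A)},\\ 0&\text{(B)},\end{cases} \tag{7}
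$$

where $n\mathbf v$ is the total current and $\|\cdot\|$ is the $L^2$ norm.

## II. Fringe wave vector

### A. Two and three dimensions

**Theorem 1.** *In either case, take any initial state with $d_0\equiv2\int|x|\,n>\ell$. Define*

$$
v_0^2=8\left(\mathcal E_g[\psi(0)]-\bar e_1\right)-d_0^2,\qquad \lambda(t_*)=d_0/\ell .
$$

*Then $v_0^2\ge0$ and, for all $g>0$ and $t\ge0$,*

$$
K(t)\le\frac{d_0\,\dot\lambda\big(\min(t,t_*)\big)+v_0}{\lambda(t)} . \tag{8}
$$

The proof is in Appendix A. For two clouds at $d\ge2R$, the TF limit gives $d_0/d\to1$ and $v_0/R\to0$. The right-hand side of Eq. (8) is then the noninteracting result (5), with $\dot\lambda$ frozen at the time when the cloud radius becomes comparable to $d$. For $t\ge t_*$,

$$
\frac{K^2}{K_0^2}\le\frac{1-(\ell/d)^D}{1-\lambda^{-D}}\;\xrightarrow[t\to\infty]{}\;1-\left(\frac\ell d\right)^D . \tag{9}
$$

The suppression therefore survives an arbitrarily long time of flight. The bound holds whether or not the collision produces solitons, vortices or turbulence. At moderate coupling $v_0$ weakens it, and the next result avoids this loss in two dimensions.

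### B. Sum rule in two dimensions

For $D=2$, Eq. (2) implies that $\mathcal C=2E\sigma^2-(\sigma\dot\sigma)^2$ is conserved [14,15].

**Theorem 2.** *For $D=2$, any initial state, and all $g>0$ and $t\ge0$,*

$$
K^2\sigma^2\le4(\mathcal C-e_2^2)\quad\text{(A)},\qquad
K^2\sigma^2\le4(\mathcal C-\beta\,\bar e_2^{\,2})\quad\text{(B)}, \tag{10}
$$

*where $\beta=\frac{9\pi}4\sigma^2\int n^2\ge1$.*

*Proof.* Choose $b=\dot\sigma/\sigma$. Since $\int n\,\mathbf r\cdot\mathbf v=\sigma\dot\sigma$, the left side of Eq. (7) equals $\|\nabla\psi\|^2-\dot\sigma^2$. This gives the sum rule

$$
\sigma^2\left[\|(\nabla-ib\mathbf r)\psi\|^2+g\int n^2\right]=\mathcal C . \tag{11}
$$

Next, minimize $\mathcal E_\gamma$ over the dilations of a normalized real function $f$. In two dimensions the result is

$$
\left(\int r^2f^2\right)\left(\|\nabla f\|^2+\gamma\int f^4\right)\ge(\min\mathcal E_\gamma)^2 . \tag{12}
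$$

In case A, insert Eq. (7) into Eq. (11), use $\sum_j\|\nabla\sqrt{n_j}\|^2\ge\|\nabla\sqrt n\|^2$, and apply Eq. (12) to $\sqrt n$ with $\gamma=g$.

In case B, the same dilation argument without the gradient term gives $g\sigma^2\int n^2\ge\bar e_2^{\,2}=4g/9\pi$. Thus $\beta\ge1$ and $g\sigma^2\int n^2=\beta\bar e_2^{\,2}$, and Eqs. (7) and (11) give the claim. ∎

Stationarity of $\varphi$ under dilations gives $\int r^2\varphi^2=\|\nabla\varphi\|^2+\frac g2\int\varphi^4=e_1$. For the initial state of case A we therefore have

$$
\sigma^2(t)=e_1+\tfrac14d^2+2Et^2,\qquad 2E=e_1+2U_0,\qquad \mathcal C=2E\sigma^2(0). \tag{13}
$$

Hence, for every coupling and every separation,

$$
\limsup_{t\to\infty}\,(Kt)^2\le d^2+4e_1-\frac{4e_2^2}{e_1+2U_0}. \tag{14}
$$

In the TF limit with $d\ge2R$, Eq. (13) holds in both cases, with $U_0=0$ and $e_1=R^2/3$. The far-field bounds become

$$
(Kt)^2\le d^2-\tfrac43R^2\quad\text{(A)},\qquad
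(Kt)^2\le d^2-\tfrac43(2\beta-1)R^2\quad\text{(B)}. \tag{15}
$$

The factor $\beta$ can be read from the same image as $K$. Full-contrast sinusoidal fringes under a slowly varying envelope have $\beta\ge3/2$, which doubles the shift. This is consistent with the larger effect found for case B in Ref. [6]. For touching clouds, $d=2R$, we obtain $K/K_0\le0.82$ in case A, and $K/K_0\le0.58$ in case B if $\beta\ge3/2$.

*The constant is optimal in case A.* Appendix C shows that, at fixed $g$ and large $d$,

$$
\liminf_{t\to\infty}\,(Kt)^2\ge d^2-2g\int\varphi^4-O(d^{-2}). \tag{16}
$$

Since $2g\int\varphi^4/R^2\to4/3$ as $g\to\infty$, no larger constant is possible in Eq. (15). In this regime the mean visibility differs from one only by $O(d^{-4})$, so the reduction of $K$ is a true widening of the fringes.

Equation (14) also covers clouds that overlap initially. In the TF limit $\frac g2\|\partial_x\varphi^2\|^2=1$ for the parabolic profile, so that $U_0=e_1/2-d^2/4+o(d^2)$ for $d\ll R$. The right-hand side of Eq. (14) is then $o(d^2)$. For strongly overlapping clouds, the interaction thus cancels the noninteracting result $Kt=d$ at leading order.

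## III. Theoretical analysis of the phase

The rigid model assumes that each cloud has the form

$$
\psi_j=2^{-1/2}\,\varphi_t(\mathbf r-\alpha_j\mathbf e_x)\,e^{i\dot\alpha_jx+i\chi_j(t)}, \tag{17}
$$

where $\varphi_t$ is a single freely expanding cloud and the trajectories $\alpha_j(t)$ follow from some force [6].

### A. Different internal states

Let $X(t)$ be the separation of the two centers of mass. Let $E_{\rm in}$ be the kinetic plus self-interaction energy per atom of a cloud in its own rest frame, which is the same for both clouds by symmetry. Conservation of the total energy gives

$$
E_{\rm in}(t)-E_{\rm in}(0)=U_0-U(t)-\tfrac18\dot X^2 . \tag{18}
$$

This identity holds for any trap anisotropy, including the three-dimensional geometry of Ref. [6].

For the form (17) the left side vanishes, because $\varphi_t$ conserves its own energy. If the clouds are initially disjoint, Eq. (18) then allows neither recoil nor overlap. Expanding clouds that do not recoil must eventually overlap, so no choice of force is consistent. The energy error of any rigid model is the entire sum of the overlap and recoil energies.

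In two dimensions we can determine how the clouds deform. Let $s(t)$ be the rms radius of one cloud about its center.

To measure the full departure from Eq. (17), take one cloud and undo the expansion by the transformation (A1). Then remove its center-of-mass position and velocity, and normalize it to one. If $f$ is the result, set

$$
H=\mathcal E_{g/2}[f]-e_1 .
$$

This quantity is nonnegative, and it vanishes exactly when the cloud has the form (17).

**Theorem 3.** *Let $D=2$, and define $\nu^2=8U_0$, $d_*^2=d^2+\nu^2$ and $L^2=8(e_2-e_1)$. For all $g$, $d$ and $t$,*

$$
s^2=e_1\lambda^2-\tfrac14\left(X^2-d^2-\nu^2t^2\right). \tag{19}
$$

*If $d>L$, then $X\ge d-\nu t$, and the far-field limits $V=\lim X/t$ and $H_\infty=\lim H$ satisfy*

$$
V\ge\frac{L^3}{3d_*^2}-\frac\pi2\nu,\qquad
H_\infty\ge\frac{V^2\,(d^2-8e_1-\nu^2)}{64e_1+16\nu^2}. \tag{20}
$$

Equation (19) follows from Eq. (13) and $\sigma^2=s^2+X^2/4$. The remaining claims are proved in Appendix B. We discuss the consequences in the TF limit with $d\ge2R$, where $\nu/R\to0$ and $L/\ell\to1$.

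*Compression.* An isolated cloud has rms radius $s_0=\sqrt{e_1}\,\lambda$. Equation (19) and $X\ge d$ give

$$
s_0-s\ge\frac{d}{2s_0}\,\frac{X-d}2 . \tag{21}
$$

Here $(X-d)/2$ is the distance by which each cloud has recoiled. From first contact until the clouds have grown by a further factor $\sqrt3$, the prefactor is at least one. During this stage the compression, which rigid models omit, is at least as large as the recoil that they retain.

*Phase curvature.* Fit $\nabla\Phi_j$ by $a\mathbf r+\mathbf b_j$ in the least-squares sense, with weight $n_j$. The slope is the position-velocity covariance divided by $s^2$, so the continuity equation gives

$$
a=\frac{\dot s}{s},\qquad |\mathbf b_1-\mathbf b_2|=\left|\dot X-\frac{\dot s}{s}X\right|. \tag{22}
$$

The second expression is the rigid formula for the fringe wave vector [6], with $\lambda$ replaced by $s$. With this replacement it is exact for the best quadratic fit, and Eq. (19) fixes $s$ from the trajectory $X(t)$ alone. In particular,

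$$
\int_0^\infty\left(a-\frac{\dot\lambda}\lambda\right)dt=\frac12\ln\left(1-\frac{V^2}{4e_1}\right)<0 . \tag{23}
$$

*Permanent deformation.* Equation (20) gives

$$
V\ge0.38\,\frac{R^3}{d^2},\qquad H_\infty\ge\frac{R^4}{430\,d^2}.
$$

The clouds therefore never return to the rigid form. The power $d^{-2}$ in the bound on $H_\infty$ is optimal at fixed $g$, as shown in Appendix C.

### B. Same quantum state

In case B the exact wave function has no unique splitting into two clouds [6], but the rigid model can still be tested through conserved quantities.

Add the two packets (17) and average over their relative phase, on which the model trajectories do not depend. The resulting energy is $E_{\rm in}(0)+\dot X^2/8+2U$. For initially disjoint clouds this exceeds the true energy as soon as they overlap or recoil, again in any geometry.

For $D=2$ there is a second test. The averaged rigid state has $\sigma^2=e_1\lambda^2+X^2/4$, while the exact value in the TF limit is $e_1\lambda^2+d^2/4$. A rigid model with recoil thus gives the wrong cloud size. A rigid model without recoil gives $K=K_0$, in conflict with Eq. (15).

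## IV. Summary and Outlook

We have turned two numerical findings of Ref. [6] into quantitative theorems that are not perturbative in the interaction. Mutual repulsion lowers the rms fringe wave vector by at least the amounts in Eqs. (9) and (15). Any recoil of the clouds deforms them, and in two dimensions their size and mean phase curvature follow exactly from Eqs. (19) and (22). These relations have no adjustable parameters and can be tested with absorption images.

The results have the following limits:

- They constrain integrated quantities. They do not prove that the deformation is confined pointwise to the overlap region.
- The bounds on $K$ are one-sided at general $g$ and $d$. Optimality is proved only for case A in two dimensions.
- For elongated clouds with axial motion, Eq. (8) acquires a term that we have not bounded (Appendix A).
- We have not analyzed the Bragg sequence of Ref. [6], in which the two output ports overlap for some time.

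Controlling the last two effects would extend the fringe bounds to that experiment.

## Appendix A: Proof of Theorem 1

Introduce the scaling variables [2]

$$
\psi=\lambda^{-D/2}e^{i\dot\lambda r^2/2\lambda}\,u(\boldsymbol\xi,\tau),\qquad
\boldsymbol\xi=\mathbf r/\lambda,\qquad d\tau=dt/\lambda^2, \tag{A1}
$$

and denote $d/d\tau$ by a prime. Equation (1) becomes

$$
iu'=-\tfrac12\nabla^2u+w\left(\tfrac12\xi^2+g|u|^2\right)u,\qquad w=\lambda^{2-D},\qquad w'\le0 . \tag{A2}
$$

Define

$$
T=4\|\nabla u\|^2,\qquad
P=4\int\left(\xi^2|u|^2+g|u|^4\right)-8\bar e_1,\qquad
Y=T+wP .
$$

The energy balance for Eq. (A2), which follows from Eq. (2) and the conservation of $E$, is

$$
Y'=w'P,\qquad Y(0)=d_0^2+v_0^2 . \tag{A3}
$$

Equation (7) with $b=\dot\lambda/\lambda$ gives $K^2\le T/\lambda^2$. It therefore suffices to bound $T$.

**Static inequalities.** Let $\delta=2\int|\xi_x||u|^2$, so that $\delta(0)=d_0$. We claim that

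$$
\delta'^2\le T,\qquad P\ge\max(\delta^2,\ell^2). \tag{A4}
$$

The continuity equation gives $|\delta'|\le2\|u\|\,\|\partial_xu\|$, which is the first inequality. The bound $P\ge\ell^2$ follows from the definition of $\bar e_2$.

For the remaining bound, fold the density onto the half-space $\xi_x>0$ by setting $\rho=|u(\xi_x,\boldsymbol\xi_\perp)|^2+|u(-\xi_x,\boldsymbol\xi_\perp)|^2$ there. This is a probability density with $\int\xi_x\rho=\delta/2$ and $\int\rho^2\le2\int|u|^4$. Hence

$$
P+8\bar e_1\ge\delta^2+4\int\left(\left|\boldsymbol\xi-\tfrac\delta2\mathbf e_x\right|^2\rho+\tfrac g2\rho^2\right)\ge\delta^2+8\bar e_1 .
$$

This proves Eq. (A4). In particular $Y(0)\ge d_0^2$, so $v_0^2\ge0$.

**Comparison.** Fix $v_1>v_0$ and define

$$
\delta_*=\frac{d_0-v_1t}{\lambda},\qquad Y_*=\delta_*'^2+w\delta_*^2 .
$$

Differentiation gives $\delta_*''=-w\delta_*$, $Y_*'=w'\delta_*^2$ and $Y_*(0)>Y(0)$. Let $\tau_\ell$ be the first time at which $\delta_*=\ell$. On $[0,\tau_\ell]$ we have $\delta_*'<0$.

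Let $[0,\tau_1]\subset[0,\tau_\ell]$ be the largest initial interval on which $\delta\ge\delta_*$. There

$$
Y'\le w'\delta^2\le w'\delta_*^2=Y_*',
$$

so $Y<Y_*$. Consequently,

$$
\delta'^2\le T\le Y-w\delta^2<Y_*-w\delta_*^2=\delta_*'^2 . \tag{A5}
$$

Thus $\delta'>\delta_*'$ on $[0,\tau_1]$. If $\tau_1<\tau_\ell$, the inequality $\delta\ge\delta_*$ would extend beyond $\tau_1$. Therefore $\tau_1=\tau_\ell$.

For later times, $(Y-w\ell^2)'=w'(P-\ell^2)\le0$, which gives

$$
T\le Y-w\ell^2\le\left(Y_*-w\ell^2\right)\big|_{\tau_\ell}=\delta_*'(\tau_\ell)^2 . \tag{A6}
$$

Finally, for $\tau\le\tau_\ell$,

$$
|\delta_*'|=d_0\dot\lambda+v_1(\lambda-t\dot\lambda)\le d_0\dot\lambda+v_1,
$$

because $\lambda-t\dot\lambda$ decreases from $1$. At $\tau_\ell$ we have $\lambda\le d_0/\ell$, so this time is not later than $t_*$. Since $\dot\lambda$ increases, Eqs. (A5) and (A6) give Eq. (8) as $v_1\to v_0$. ∎

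**Elongated traps.** For $\omega_x=\omega_z=1>\omega_y$, use the anisotropic scaling factors of Ref. [2], with $\lambda=\lambda_x$. Then $w=1/\lambda_y$, and the axial part of $T$ carries the factor $\kappa=\lambda_x^2/\lambda_y^2$. The derivative $Y'$ gains the term $4\kappa'\|\partial_yu\|^2$.

Let $Z(\tau)$ be the integral of the positive part of this term. For a given final time $\tau_f$, the proof above applies to $Y(\tau)+Z(\tau_f)-Z(\tau)$. It yields Eq. (8) with $v_0^2$ replaced by $v_0^2+Z(\tau_f)$. The quantity $Z$ measures axial motion in excess of the scaling flow.

## Appendix B: Proof of Theorem 3

For $D=2$, Eq. (A2) is the GP equation in a static trap. Here $\tau=\arctan t$, and the far field corresponds to $\tau=\pi/2$.

In this appendix $\delta=X/\lambda$, so that $V=\delta(\pi/2)$. With $\tilde U=g\int|u_1|^2|u_2|^2$, conservation of $\mathcal E_g[u]=e_1+d_*^2/8$ reads

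$$
\delta'^2+\delta^2+8H+8\tilde U=d_*^2 . \tag{B1}
$$

The kinetic energy is at least that of the two centers of mass plus that of the modulus $|u|$. Hence

$$
\mathcal E_g[u]\ge\delta'^2/8+\mathcal E_g[\,|u|\,]\ge\delta'^2/8+e_2 .
$$

Together with Eq. (B1), this gives

$$
\delta'^2\le d_*^2-\max(\delta^2,L^2). \tag{B2}
$$

Also $|\delta|<d_*$, since $H$ and $\tilde U$ cannot both vanish.

**Recoil.** Set $\tau_0=\arcsin(\nu/d_*)$. Equation (B2) implies $\arccos(\delta/d_*)\le\tau+\tau_0$. This is equivalent to $\delta\ge d\cos\tau-\nu\sin\tau$, that is, $X\ge d-\nu t$.

If $V\ge L$, the bound on $V$ in Eq. (20) is immediate. Otherwise, Eq. (B2) bounds from below the time needed to go from $\delta=d$ to $\delta=V$:

$$
\frac\pi2\ge\arccos\frac L{d_*}-\tau_0+\frac{L-V}{\sqrt{d_*^2-L^2}} .
$$

With $z=L/d_*$, this implies

$$
V\ge d_*\left(z-\sqrt{1-z^2}\,\arcsin z\right)-d_*\tau_0 .
$$

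The bracket vanishes at $z=0$ and has derivative $z\arcsin z/\sqrt{1-z^2}\ge z^2$, so it is at least $z^3/3$. Since $d_*\tau_0\le\pi\nu/2$, the first inequality of Eq. (20) follows.

**Deformation.** Let $q=s/\lambda$ be the rms radius of $f$. By the continuity equation and the Cauchy-Schwarz inequality, the phase-gradient part of $\|\nabla f\|^2$ is at least $q'^2$. Applying Eq. (12) to $|f|$ with $\gamma=g/2$ then gives

$$
2H\ge q'^2+\frac{e_1^2}{q^2}+q^2-2e_1=q'^2+\frac{(e_1-q^2)^2}{q^2}.
$$

At $\tau=\pi/2$, Eq. (19) gives $q^2=e_1-(V^2-\nu^2)/4$ and $qq'=-V\delta'/4$. Therefore

$$
32q^2H_\infty\ge V^2\delta'^2+(V^2-\nu^2)^2\ge V^2\left(\delta'^2+V^2-2\nu^2\right).
$$

The Cauchy-Schwarz inequality also gives $\tilde U\le\frac g4\int|f|^4\le e_1+H$. By Eq. (B1), $\delta'^2+V^2\ge d_*^2-8e_1-16H_\infty$, and so

$$
(32q^2+16V^2)\,H_\infty\ge V^2\left(d^2-8e_1-\nu^2\right).
$$

Since $q^2\ge0$ implies $V^2\le4e_1+\nu^2$, the bracket on the left is at most $64e_1+16\nu^2$. This proves the second inequality of Eq. (20). ∎

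## Appendix C: Large separation

We prove Eq. (16) by a standard eikonal estimate [11,12]. Take $D=2$, case A and fixed $g$. The constants may depend on $g$.

Let $c=\frac d2\cos\tau$, and let $\mu$ be the chemical potential of $\varphi$. Write

$$
u_2=2^{-1/2}e^{ic'(\xi_x-c/2)-i\mu\tau}f_2(\boldsymbol\xi-c\,\mathbf e_x),
$$

and define $f_1$ from $u_1$ in the same way, with $c\to-c$. With $h=(\xi^2-\nabla^2)/2$, we have $f_j(0)=\varphi$ and

$$
if_{1,2}'=\left[h-\mu+\tfrac g2|f_{1,2}|^2+\tfrac g2|f_{2,1}(\boldsymbol\xi\mp2c\,\mathbf e_x)|^2\right]f_{1,2}.
$$

Consider the approximate solution $\varphi e^{-i\theta_j}$, where

$$
\theta_{1,2}=\frac g2\int_0^\tau\varphi^2\big(\boldsymbol\xi\mp2c(\tau_1)\mathbf e_x\big)\,d\tau_1 .
$$

Up to a sign, its residual is

$$
e^{-i\theta_j}\left(i\nabla\theta_j\cdot\nabla\varphi+\tfrac i2\varphi\nabla^2\theta_j+\tfrac12|\nabla\theta_j|^2\varphi\right).
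$$

We use the norm $\|f\|_*=\|hf\|$. The ground state $\varphi$ and all its derivatives decay faster than any power. The norm of the residual is therefore bounded by a constant times

$$
m(\tau)=\int_0^\tau(1+d\cos\tau_1)^{-3}d\tau_1 .
$$

This function satisfies $m=O(d^{-1})$ and $\int_0^{\pi/2}m\,d\tau=O(d^{-2})$.

The propagator $e^{-ih\tau}$ preserves $\|\cdot\|_*$. The cubic terms are locally Lipschitz in this norm, uniformly in $c$. Indeed, the Sobolev space $H^2(\mathbb R^2)$ is a translation-invariant algebra, its norm is controlled by $\|\cdot\|_*$, and $\|Ff\|_*\le C\|F\|_{H^2}\|f\|_*$. Duhamel's formula and Gronwall's lemma then give

$$
\|f_j-\varphi e^{-i\theta_j}\|_*=O(d^{-2})\qquad\text{on }[0,\pi/2]. \tag{C1}
$$

It follows that $\||f_j|-\varphi\|=O(d^{-2})$ and $\|\nabla f_j\|^2=\|\nabla\varphi\|^2+O(d^{-2})$. By convexity,

$$
\|\nabla|f_j|\|^2\ge\|\nabla\varphi\|^2-2\int(|f_j|-\varphi)\nabla^2\varphi .
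$$

Since $\|\nabla|f_j|\|\le\|\nabla f_j\|$, we also have $\|\nabla|f_j|\|^2=\|\nabla\varphi\|^2+O(d^{-2})$.

At $\tau=\pi/2$ the two centers coincide and $c'=-d/2$. The density and flow velocity of $u$ then obey

$$
\int n\,|\mathbf v|^2\le\frac{d^2}2\big\||f_1|-|f_2|\big\|^2+\sum_j\left(\|\nabla f_j\|^2-\|\nabla|f_j|\|^2\right)=O(d^{-2}).
$$

At the same time, Eqs. (11) and (13) give $\|\nabla u\|^2+g\int|u|^4=e_1+d^2/4$. Inserting these estimates into Eq. (7) with $b=0$, we obtain

$$
K[u]^2=d^2+4\left(e_1-\|\nabla\varphi\|^2-g\int\varphi^4\right)+O(d^{-2})=d^2-2g\int\varphi^4+O(d^{-2}).
$$

The laboratory wave vector is $K[u]/\lambda$. By Fatou's lemma, $K[u]$ is lower semicontinuous as $\tau\to\pi/2$, which proves Eq. (16).

Two further estimates used in the text follow from Eq. (C1). First, at $\tau=\pi/2$,

$$
\int n(1-\mathcal V^2)\le\big\||f_1|-|f_2|\big\|^2=O(d^{-4}).
$$

Second, $\|f_j-\varphi\|_*=O(d^{-1})$. Since $\varphi$ is a constrained minimizer, this gives $H_\infty\le\mathcal E_{g/2}[f_j]-e_1=O(d^{-2})$.
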